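\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\VR}{V_{\mathbb R}}
\newcommand{\Vreg}{V_{\mathrm{reg}}}

\begin{document}

\title[Hilbert spaces for deformed CMS systems]{Hilbert spaces for deformed rational Calogero--Moser--Sutherland systems and a classification of the unitary cases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The deformed rational Calogero--Moser--Sutherland operators of Sergeev and Veselov come with a canonical bilinear form $(p,q)\mapsto(L_pq)(0)$ on quasi-invariant polynomials. We determine, for all generalised root systems and all real parameter values, when this form is positive definite. This never happens in type $A$. In each of the types $BC(n,m)$, $AB(1,3)$, $G(1,2)$ and $D(2,1,\lambda)$ it happens precisely on an explicit non-empty open set. On this set, the deformed operator is a self-adjoint Schr\"odinger operator with positive masses and a real potential. Its quantum integrals commute strongly and are diagonalised by a unitary Fourier--Bessel transform, and the harmonic system has a complete set of polynomial eigenfunctions. In type $BC$, we infer orthogonality of the super-Laguerre polynomials with respect to a positive weight function and a unitary Lassalle--Nekrasov correspondence.
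\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The rational Calogero--Moser--Sutherland (CMS) operator
\begin{equation}
\label{L}
L=\Delta+2\sum_{\gamma}\frac{\kappa_\gamma}{\gamma(x)}\partial_\gamma ,
\end{equation}
with the sum running over the positive roots of a finite reflection group, has commuting quantum integrals $L_p$ labelled by the invariant polynomials $p$. For $\kappa_\gamma\geq0$, this algebraic structure is matched by a Hilbert space theory. The form $(p,q)=(L_pq)(0)$ is positive definite and given by a Gaussian integral with weight function $w=\prod_\gamma|\gamma|^{2\kappa_\gamma}$ \cite{Dun91}. The harmonic system has an orthogonal basis of polynomial eigenfunctions \cite{BF97,Ros98}, and the $L_p$ are diagonalised by a unitary transform \cite{Dun92,dJ93}.

Extending examples of Chalykh, Feigin and Veselov \cite{CFV98}, Sergeev and Veselov \cite{SV04} attached a deformed operator of the form \eqref{L} to each irreducible generalised root system. There are two series, $A(n-1,m-1)$ and $BC(n,m)$, and three exceptional families, $AB(1,3)$, $G(1,2)$ and $D(2,1,\lambda)$. The algebraic theory carries over, with invariants replaced by quasi-invariants \cite{SV04,BC20}. The Hilbert space theory meets two obstacles. Every imaginary root $\beta$ contributes the factor $|\beta|^{-2}$ to $w$. Moreover, for positive values of the deformation parameter $\theta$, some of the particles have negative mass.

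Earlier work avoids the singularities by shifting the contours of integration, so that the weight function becomes complex. For the trigonometric system of type $A$, Atai, Halln\"as and Langmann \cite{AHL19} obtained in this way a form that is positive definite on a proper quotient of the quasi-invariants. In the rational case, such integrals represent $(p,q)$ for Baker--Akhiezer configurations \cite{FHV13} and in type $A$ \cite{Hal22}. In the latter paper, Halln\"as proved that the super-Jack polynomials are orthogonal with respect to this form. He asked whether a positive definite inner product can be extracted from it, and whether the results extend to type $BC$.

In this paper, we settle the positivity problem for the whole list of Sergeev and Veselov. In the parametrisation of Section \ref{Sec:Roots}, the form is positive definite if and only if the type is not $A$, $\theta>0$ and
\begin{equation}
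\label{windows}
\begin{array}{ll}
BC(n,m):&(\theta k-l)(\theta k-l+\tau)>0\ \ \ (0\leq k\leq n,\ 0\leq l\leq m,\ k+l>0),\\[2pt]
AB(1,3):&\theta<1/9\ \ \text{or}\ \ 2/3<\theta<1,\\[2pt]
G(1,2):&1<\theta<3/2,\\[2pt]
D(2,1,\lambda):&0<\lambda_1+\lambda_2-\theta<3\min(\lambda_1,\lambda_2),\ \ (\lambda_1-\theta)(\lambda_2-\theta)>0.
\end{array}
\end{equation}
For these parameter values, we establish all parts of the Hilbert space theory recalled above.

The two obstacles are removed together by taking the coordinates of the particles of negative mass to be imaginary. Outside type $A$, this keeps the operator real and makes it elliptic. The hyperplanes $\beta=0$ then meet the real space only in codimension two, and \eqref{windows} is exactly the condition for $w$ to be locally integrable. In type $BC(n,m)$, the resulting Hamiltonian on $\mathbb R^n\times\mathbb R^m$ is
\begin{multline}
\label{HBC}
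-\sum_{i}\frac{\partial^2}{\partial u_i^2}-\theta\sum_{j}\frac{\partial^2}{\partial v_j^2}
+\sum_{i<k,\,\pm}\frac{2\theta(\theta-1)}{(u_i\pm u_k)^2}+\sum_{j<l,\,\pm}\frac{2(1/\theta-1)}{(v_j\pm v_l)^2}\\
+\sum_i\frac{g_1(g_1-1)}{u_i^2}+\theta\sum_j\frac{g_2(g_2-1)}{v_j^2}+4(1-\theta)\sum_{i,j}\frac{u_i^2-v_j^2}{(u_i^2+v_j^2)^2},
\end{multline}
with $g_1=\theta+\tau-\frac12$ and $g_2=(1-\tau)/\theta-\frac12$. The self-adjoint realisation that we diagonalise is the one given by the energy form $\int|\nabla f|^2w\,dx$ on its maximal domain, and its definition makes no reference to quasi-invariants. When a harmonic term is added to \eqref{HBC}, the eigenfunctions are given by the super-Laguerre polynomials of Desrosiers and Halln\"as \cite{DH12}.

Several ingredients have precedents. Real forms of this kind are familiar, for special couplings, from Efetov's supersymmetry method \cite{Efe83,Zir91}, where the weight function is not integrable. The link between unitarity and integrability of Gaussian weights was used for rational Cherednik algebras by Etingof and Stoica \cite{ES09}, and our use of meromorphic continuation follows Etingof \cite{Eti12}. The norms that we find in type $BC$ are, up to normalisation, weights of $z$-measures. Their positivity on a fat hook for small $|\tau|$ was noted by Borodin and Olshanski \cite[Prop.~1.4]{BO05}, and Olshanski \cite{Ols12} proved orthogonality of the Laguerre symmetric functions at $\theta=1$.

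The paper is organised as follows. Section \ref{Sec:Prel} collects the algebraic background. In Section \ref{Sec:Pos}, we relate positivity of the form to integrability of $w$, and in Section \ref{Sec:Class} we deduce the classification \eqref{windows}. Section \ref{Sec:Spec} contains the spectral theory. Super-Laguerre polynomials and the Lassalle--Nekrasov correspondence are treated in Section \ref{Sec:LN}, and Section \ref{Sec:Out} lists problems that we leave open. Appendix \ref{App:Conv} provides a bound on the reproducing kernel.

\subsection*{Notation}
For partitions, we follow \cite{Mac95}, with $\theta=1/\alpha$. A box $s=(i,j)$ has arm length $a(s)$, leg length $l(s)$ and content $c(s)=j-1-\theta(i-1)$. We write
$$
(z)_\lambda=\prod_{s\in\lambda}(z+c(s)),\qquad b_\lambda=\prod_{s\in\lambda}\frac{a(s)+\theta l(s)+\theta}{a(s)+\theta l(s)+1}.
$$
Throughout, $n,m\geq1$.

\section{Preliminaries}
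\label{Sec:Prel}
The results in this section are essentially known; see \cite{Ber98,BEG03,FV03,FHV13,BC20}. We include short proofs where we need them for all parameter values.

\subsection{Deformed root systems}
\label{Sec:Roots}
Let $V$ be a complex vector space of dimension $N$ with a nondegenerate quadratic form $x^2$. We write $\Delta$ for its Laplacian, $\langle\cdot,\cdot\rangle$ for the dual form on $V^*$ and $E$ for the Euler operator. For $\gamma\in V^*$, we set $\partial_\gamma f=\langle\gamma,df\rangle$.

By a \emph{configuration} we mean a finite set $\mathcal A=R\sqcup S$ of pairwise non-proportional linear forms $\gamma$, with multiplicities $\kappa_\gamma$, such that:
\begin{enumerate}
\item the forms $\alpha\in R$ are non-isotropic, and the reflections $s_\alpha$ generate a finite group $W$ that permutes the hyperplanes of $R$ and those of $S$, preserving multiplicities;
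\item each $\beta\in S$ has $\kappa_\beta=-1$ and satisfies
\begin{equation}
\label{locus}
\sum_{\gamma\neq\beta}\kappa_\gamma\frac{\langle\beta,\gamma\rangle}{\gamma(x)}=0\quad\text{for}\quad\beta(x)=0.
\end{equation}
\end{enumerate}
The associated operator is \eqref{L}, with the sum taken over $\mathcal A$. Setting $\nu=N/2+\sum_\gamma\kappa_\gamma$, we have
\begin{equation}
\label{sl2}
[E,L]=-2L,\qquad[L,x^2]=4E+4\nu .
\end{equation}

The rational limits of the systems in \cite[Section 2]{SV04} are the following configurations. Multiplicities are shown in square brackets, our $\theta\neq0$ is $-k$ in the first four cases, and \eqref{locus} is the residue of the rational limit of the `main identity' of that paper.

\begin{itemize}
\item $A(n-1,m-1)$: $\Delta=\sum_{i\leq n}\partial_{u_i}^2-\theta\sum_{j\leq m}\partial_{v_j}^2$ and
$$
R:\ u_i-u_k\ [\theta],\ \ v_j-v_l\ [1/\theta];\qquad S:\ u_i-v_j.
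$$
\item $BC(n,m)$: $\Delta$ as above, $S:\ u_i\pm v_j$ and
$$
R:\ u_i\pm u_k\ [\theta],\ \ v_j\pm v_l\ [1/\theta],\ \ u_i\ [\theta+\tau-\tfrac12],\ \ v_j\ [\tfrac{1-\tau}{\theta}-\tfrac12].
$$
\item $AB(1,3)$: $\Delta=\partial_{u_1}^2+\partial_{u_2}^2+\partial_{u_3}^2-3\theta\partial_v^2$ and
$$
R:\ u_i\ [\tfrac{3\theta-1}{2}],\ \ u_i\pm u_k\ [\tfrac{3\theta+1}{4}],\ \ v\ [\tfrac{1+\theta}{2\theta}];\qquad S:\ v\pm u_1\pm u_2\pm u_3.
$$
\item $G(1,2)$: $\Delta=\partial_{u_1}^2-\partial_{u_1}\partial_{u_2}+\partial_{u_2}^2-\theta\partial_v^2$, $u_3=-u_1-u_2$ and
$$
R:\ u_i\ [2\theta-1],\ \ u_i-u_k\ [\tfrac{2\theta+1}{3}],\ \ v\ [\tfrac{3(1-\theta)}{2\theta}];\qquad S:\ u_i\pm v.
$$
\item $D(2,1,\lambda)$: $\Delta=\lambda_1\partial_{u_1}^2+\lambda_2\partial_{u_2}^2-\theta\partial_v^2$, $\sigma=\lambda_1+\lambda_2-\theta$ and
$$
R:\ u_i\ [1-\tfrac{\sigma}{2\lambda_i}],\ \ v\ [1+\tfrac{\sigma}{2\theta}];\qquad S:\ v\pm u_1\pm u_2.
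$$
\end{itemize}
We take all parameters real. In the last case, we may assume $\lambda_1,\lambda_2>0$, after permuting the coordinates and changing the sign of $\Delta$. This change of sign does not affect the bilinear form defined below, since $-1\in W$.

\subsection{Quasi-invariants and quantum integrals}
The quasi-invariants form the graded algebra
$$
Q=\bigoplus_{d\geq0}Q^d=\big\{p\in\mathbb C[V]^W\ \big|\ \beta\text{ divides }\partial_\beta p\text{ for all }\beta\in S\big\}.
$$
Note that $\gamma$ divides $\partial_\gamma p$ for all $\gamma\in\mathcal A$ and $p\in Q$. The algebra $Q$ contains $x^2$ and the ideal $\delta^2\mathbb C[V]^W$, where $\delta=\prod_{\beta\in S}\beta$. In particular, its elements have arbitrary jets at a generic point, so that a differential operator vanishing on $Q$ is zero.

\begin{lemma}
\label{Lem:nil}
The operator $L$ preserves $Q$, and $\ad_L^{d+1}p=0$ for all $p\in Q^d$.
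\end{lemma}

\begin{proof}
Near a generic point of the hyperplane $\beta=0$, we have $Lf=\Delta f-2\beta^{-1}\partial_\beta f+\langle dh,df\rangle$ with $h=2\sum_{\gamma\neq\beta}\kappa_\gamma\log\gamma$. By \eqref{locus}, $\partial_\beta h=\beta h_1$ with $h_1$ holomorphic. If $\partial_\beta f=\beta f_1$ with $f,f_1$ holomorphic, then $Lf$ is holomorphic and
$$
\partial_\beta Lf=\beta\big(\Delta f_1+\langle dh_1,df\rangle+\langle dh,df_1\rangle+2h_1f_1\big).
$$
Hence $L$ preserves the space of such germs $f$, and therefore $Q$.

Next, we claim that any operator $A$ in the algebra generated by $L$ and $Q$ has a polynomial principal symbol. The space of germs just considered contains all holomorphic multiples of $\beta^2$. Thus $A^k\circ\beta^2$ has holomorphic coefficients for every $k$, and the symbol of $A$ cannot have a pole along $\beta=0$.

Near a generic point of a mirror $\alpha=0$, we use the commuting Dunkl operators $\mathsf D_i$ of the group $\{1,s_\alpha\}$ with multiplicity $\kappa_\alpha$. On $s_\alpha$-invariant germs, $L$ acts as the Dunkl Laplacian plus a combination of the $\mathsf D_i$ with holomorphic coefficients. By the commutation relations between the $\mathsf D_i$, $s_\alpha$ and holomorphic functions, $A$ acts on such germs as a sum $\sum_a f_a\mathsf D^a$ with holomorphic $f_a$. Since $\mathsf D^a$ acts on them as a differential operator with leading term $\partial^a$, the claim follows.

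Consequently, a non-zero homogeneous $A$ of order $r$ has degree at least $-r$. But $\ad_L^{d+1}p$ has order at most $d+1$ and degree $-d-2$.
\end{proof}

For $p\in Q^d$, we set
$$
T_k(p)=\frac{1}{2^kk!}\ad_L^k\,p\quad(0\leq k\leq d),\qquad L_p=T_d(p),
$$
and we extend $p\mapsto L_p$ linearly. The operator $T_k(p)$ has degree $d-2k$, and
\begin{equation}
\label{conj}
e^{L/2}\,p\,e^{-L/2}=\sum_{k=0}^dT_k(p)
\end{equation}
on $Q$, where $L$ is locally nilpotent. Leibniz rule and Lemma \ref{Lem:nil} give $L_{pq}=L_pL_q$, and \eqref{sl2} gives $L_{x^2}=L$. Thus the $L_p$, whose principal symbols are the polynomials $p$, are commuting quantum integrals.

\subsection{The bilinear form}
For $p,q\in Q$, we define
$$
(p,q)=(L_pq)(0),\qquad\ell(p)=\big(e^{L/2}p\big)(0).
$$

\begin{proposition}
\label{Prop:form}
The following statements hold.
\begin{enumerate}
\item $(p,q)=\ell\big(e^{-L/2}p\cdot e^{-L/2}q\big)$. In particular, the form is symmetric.
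\item For $p\in Q^d$, the operators $T_k(p)$ and $T_{d-k}(p)$ are adjoint to each other. In particular, $L_p$ is adjoint to multiplication by $p$.
\item $\ell$ is the only linear functional on $Q$ that vanishes on $(E-L)Q$ and satisfies $\ell(1)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $r,q$ be homogeneous. By \eqref{conj}, $\ell(r\,e^{-L/2}q)$ is zero if $\deg r<\deg q$ and equals $(L_rq)(0)$ if $\deg r=\deg q$. This proves the formula for $\deg p\leq\deg q$. Its right-hand side is symmetric, so both sides vanish when $\deg p>\deg q$.

(2) By (1), the operator \eqref{conj} is symmetric. Now compare homogeneous components.

(3) This follows from the identity $(E-L)e^{-L/2}=e^{-L/2}E$, which is a consequence of \eqref{sl2}.
\end{proof}

\subsection{Super-Jack polynomials}
\label{Sec:SJ}
In type $A(n-1,m-1)$, we write $\Lambda_{n,m}$ for $Q$ and $t=(t_1,\ldots,t_{n+m})$ for $(u,v)$. We let $\rho_i=1$ for $i\leq n$ and $\rho_i=-1/\theta$ for $i>n$, and we set
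$$
p_r=\sum_i\rho_it_i^r,\qquad w_A=\prod_{i<j}(t_i-t_j)^{2\theta\rho_i\rho_j},\qquad z=\theta n-m.
$$
Suppose that $\theta$ is not a negative rational number. We recall from \cite{SV04,SV05} that the $p_r$ generate $\Lambda_{n,m}$, and that the super-Jack polynomials $SP_\lambda$, with $\lambda$ in the set $H_{n,m}$ of partitions satisfying $\lambda_{n+1}\leq m$, form a basis. They are the images of the monic Jack symmetric functions under the map sending the power sums to the $p_r$. They are also joint eigenfunctions of commuting real differential operators $\mathcal L^{(r)}$ of order $r$. Here $\mathcal L^{(1)}$ is the Euler operator and
$$
\mathcal L^{(2)}=\sum_i\rho_i^{-1}(t_i\partial_i)^2+\theta\sum_{i\neq j}\rho_j\frac{t_i+t_j}{t_i-t_j}t_i\partial_i
$$
has the eigenvalues $\sum_{s\in\lambda}(2c(s)+z+1-\theta)$.

Writing $(\cdot,\cdot)_A$ and $\ell_A$ for the form and the functional in type $A$, we use two results from \cite{Hal22}. By Thm.~5.1 of that paper,
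\begin{equation}
\label{Anorm}
(SP_\lambda,SP_\mu)_A=\delta_{\lambda\mu}\frac{(z)_\lambda}{b_\lambda}.
\end{equation}
By Prop.~4.5, if in addition $\theta<0$, then
\begin{equation}
\label{Aint}
\ell_A(f)=\mathrm{const}\cdot\int_{\mathbb R^{n+m}+i\xi}f\,e^{-p_2/2}\,w_A\,dt
\end{equation}
for suitable real shifts $\xi$ that avoid all singularities.

\begin{remark}
The quantum integrals in \cite{Hal22} are defined by a recursion, but they agree with ours. Indeed, with respect to the form of that paper, which is nondegenerate for generic $\theta$, the adjoint of $\ad_L^dp$ is $(-\ad_{x^2})^d$ applied to an operator with principal symbol $p$. This equals $2^dd!\,p$.
\end{remark}

\section{Positivity of the bilinear form}
\label{Sec:Pos}
In this section, we consider an arbitrary configuration with real multiplicities.

\begin{definition}
A \emph{Euclidean real form} is a $W$-stable real form $\VR\subset V$ on which $x^2$ is positive definite and whose complex conjugation permutes the hyperplanes of $S$. Given $\VR$, we call the configuration \emph{unitary} if $(p,p)>0$ for every non-zero $p\in Q$ that is real on $\VR$.
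\end{definition}

We fix $\VR$ and let $\Vreg\subset\VR$ be the set where no $\gamma\in\mathcal A$ vanishes. On $\Vreg$, we have $L=w^{-1}\mathrm{div}(w\nabla)$ with
$$
w=\prod_{\gamma\in\mathcal A}|\gamma|^{2\kappa_\gamma}.
$$
We set
$$
\mathcal H=L^2(\VR,w\,dx)^W,\qquad\mathcal V=\big\{g\in\mathcal H\cap H^1_{\mathrm{loc}}(\Vreg)\ \big|\ |\nabla g|\in L^2(w\,dx)\big\}.
$$
From \eqref{sl2}, we get
\begin{equation}
\label{gauge}
L\big(pe^{-cx^2}\big)=e^{-cx^2}\big(L-4cE+4c^2x^2-4c\nu\big)p,
\end{equation}
so that $L$ preserves $Qe^{-cx^2}$. The following lemma shows that quasi-invariance is just what is needed to remove all boundary terms.

\begin{lemma}
\label{Lem:Green}
Assume that $w$ is locally integrable on $\VR$. For $c>0$, $h\in Qe^{-cx^2}$ and $g\in\mathcal V$, we have
$$
-\int(Lh)\,\bar g\,w\,dx=\int\langle dh,d\bar g\rangle\,w\,dx.
$$
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. For $0<\epsilon\leq1$, the function
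$$
\chi_\epsilon=\chi(\epsilon^2x^2)\prod_{\gamma\in\mathcal A}\big(1-\chi(|\gamma|^2/\epsilon^2)\big)
$$
has compact support in $\Vreg$. Hence the formula holds with $\chi_\epsilon\bar g$ in place of $\bar g$, and we only need to show that $\int\bar g\langle dh,d\chi_\epsilon\rangle w\,dx\to0$.

On $\VR$, we have $|\gamma|^2=\gamma\bar\gamma$, where the conjugate linear form $\bar\gamma$ is proportional to a member of $\mathcal A$. Since $\partial_\gamma h$ and $\partial_{\bar\gamma}h$ are divisible by $\gamma$ and $\bar\gamma$, respectively,
$$
\big|\langle dh,d|\gamma|^2\rangle\big|=|\bar\gamma\,\partial_\gamma h+\gamma\,\partial_{\bar\gamma}h|\leq C|\gamma|^2(1+|x|)^ke^{-cx^2}
$$
for some $C,k$. The factor $|\gamma|^2$ compensates for the factor $\epsilon^{-2}$ produced by differentiating the cut-off. Thus $|\langle dh,d\chi_\epsilon\rangle|\leq C'(1+|x|)^{k'}e^{-cx^2}$, uniformly in $\epsilon$. This bound lies in $L^2(w\,dx)$, because $w$ is homogeneous and locally integrable. As $d\chi_\epsilon\to0$ pointwise on $\Vreg$, the claim follows by dominated convergence.
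\end{proof}

\begin{proposition}
\label{Prop:suff}
Assume that $w$ is locally integrable and let $M=\int e^{-x^2/2}w\,dx$. Then
\begin{equation}
\label{intRep}
(p,q)=M^{-1}\int_{\VR}\big(e^{-L/2}p\big)\big(e^{-L/2}q\big)e^{-x^2/2}w\,dx\qquad(p,q\in Q).
\end{equation}
In particular, the configuration is unitary.
\end{proposition}

\begin{proof}
By Lemma \ref{Lem:Green}, $H=-L+x^2/4$ is symmetric on $Qe^{-x^2/4}\subset\mathcal V$. By \eqref{gauge},
\begin{equation}
\label{HE}
(H-\nu)\big(fe^{-x^2/4}\big)=e^{-x^2/4}(E-L)f.
\end{equation}
Pairing this with $e^{-x^2/4}$, which is annihilated by $H-\nu$, we see that the functional $f\mapsto M^{-1}\int fe^{-x^2/2}w\,dx$ vanishes on $(E-L)Q$. It therefore equals $\ell$, and \eqref{intRep} follows from Prop.~\ref{Prop:form}.
\end{proof}

To prove a converse, we compare $\ell$ with the functional $\ell_0$ on $\mathbb C[V]^W$ given by the undeformed configuration $R$, with the same multiplicities. The relevant identity is
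\begin{equation}
\label{factor}
\ell(\delta^2g)=\ell(\delta^2)\,\ell_0(g)\qquad\big(g\in\mathbb C[V]^W\big).
\end{equation}
We verify it for all deformed root systems in the next section.

\begin{proposition}
\label{Prop:nec}
If \eqref{factor} holds and the configuration is unitary, then $w$ is locally integrable.
\end{proposition}

\begin{proof}
Let $D$ be the constant multiple of $\delta^2$ that equals $|\delta|^2$ on $\VR$. We normalise the forms in $R$ to be real on $\VR$ and set $\pi=\prod_{\alpha\in R}\alpha$. The weight function of $R$ is $w_0=Dw$.

First, we represent $\ell_0$ by a distribution. The functions $U_\zeta=w_0|\pi|^{2\zeta}$ are locally integrable for large $\mathrm{Re}\,\zeta$ and extend to a meromorphic family of tempered distributions \cite{Ati70,Bern72}. Let $\ell_\zeta$ be the functional of $R$ with multiplicities $\kappa_\alpha+\zeta$, which depends polynomially on $\zeta$. By Prop.~\ref{Prop:suff} and analytic continuation,
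$$
U_\zeta\big(ge^{-x^2/2}\big)=U_\zeta\big(e^{-x^2/2}\big)\,\ell_\zeta(g)\qquad\big(g\in\mathbb C[V]^W\big).
$$
The leading Laurent coefficient $U$ of $U_\zeta$ at $\zeta=0$ therefore satisfies $U(ge^{-x^2/2})=U(e^{-x^2/2})\ell_0(g)$. It is real, $W$-invariant and non-zero. Since Hermite functions span a dense subspace of the Schwartz space, $U(e^{-x^2/2})\neq0$. By \eqref{factor}, there is a real constant $C$ such that
\begin{equation}
\label{lU}
\ell(Dg)=C\,U\big(ge^{-x^2/2}\big).
\end{equation}

Unitarity means that $\ell(f^2)>0$ for all non-zero real $f\in Q$. In particular, $C\neq0$. Off the mirrors, $U$ equals either $w_0$ or $0$. In the second case, $U$ is annihilated by a high power of $\pi$, so that $\ell((D\pi^{2k})^2)=0$ for large $k$, which is impossible. Thus $U=w_0$ off the mirrors.

Now let $\phi\in C_c^\infty(\Vreg)^W$ be non-zero with $0\leq\phi\leq1$. Choose real invariant polynomials $g_k$ such that $g_ke^{-x^2/4}\to\phi D^{-1}e^{-x^2/4}$ in the Schwartz space. With $d\mu=e^{-x^2/2}w\,dx$, we obtain from \eqref{lU} that
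$$
\ell(Dg_k)\to C\int\phi\,d\mu,\qquad\ell\big((Dg_k)^2\big)\to C\int\phi^2d\mu .
$$
The second limit shows that $C>0$. The Cauchy--Schwarz inequality $\ell(f)^2\leq\ell(f^2)$ then yields
$$
C\Big(\int\phi\,d\mu\Big)^2\leq\int\phi^2d\mu\leq\int\phi\,d\mu .
$$
Hence $\int\phi\,d\mu\leq1/C$. Letting $\phi$ increase to $1$, we conclude that $\mu$ is finite.
\end{proof}

\section{Classification of the unitary cases}
\label{Sec:Class}
For $\theta<0$, each configuration in Section \ref{Sec:Roots} has the Euclidean real form on which $u$ and $v$ are real. For $\theta>0$ and outside type $A$, we let $\VR$ be the space on which $u$ is real and $v$ is purely imaginary. This is a Euclidean real form, since the map $v\mapsto-v$ belongs to $W$. In both cases, a quasi-invariant is real on $\VR$ if and only if it has real coefficients.

\begin{lemma}
\label{Lem:int}
Let $Y_j$ be finitely many proper linear subspaces of a Euclidean space and let $e_j\in\mathbb R$. Then $\prod_j\mathrm{dist}(x,Y_j)^{e_j}$ is locally integrable if and only if
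$$
d(X):=\mathrm{codim}\,X+\sum_{Y_j\supset X}e_j>0
$$
for every intersection $X$ of one or more of the $Y_j$.
\end{lemma}

\begin{proof}
Given a point, let $X$ be the intersection of the $Y_j$ containing it. Near this point, the product is comparable to a function on $X^\perp$ that is homogeneous of degree $d(X)-\mathrm{codim}\,X$. In polar coordinates, this function is integrable near $0$ if and only if $d(X)>0$ and it is locally integrable on $X^\perp\setminus\{0\}$. The result follows by induction on $\mathrm{codim}\,X$.
\end{proof}

\begin{proposition}
\label{Prop:windows}
Outside type $A$, the weight function $w$ is locally integrable on $\VR$ if and only if $\theta>0$ and \eqref{windows} holds.
\end{proposition}

\begin{proof}
For $\theta<0$, each $\beta\in S$ is real and $|\beta|^{-2}$ is not locally integrable. For $\theta>0$, the forms in $S$ come in conjugate pairs. Each pair vanishes on a subspace of codimension two in $\VR$ and contributes the exponent $-4$. We apply Lemma \ref{Lem:int} to these subspaces and the mirrors.

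\emph{Type $BC(n,m)$.} An intersection $X$ is described by the vanishing of $k$ of the $u_i$ and $l$ of the $v_j$, together with blocks of other $u_i$, or other $v_j$, that agree up to sign. A block of size $r$ contributes $(r-1)(1+\theta^{\pm1}r)\geq0$ to $d(X)$, with strict inequality if $r>1$. The vanishing coordinates contribute
$$
2k(\theta+\tau)+2\theta k(k-1)+\frac{2l(1-\tau)}{\theta}+\frac{2l(l-1)}{\theta}-4kl=\frac2\theta(\theta k-l)(\theta k-l+\tau).
$$

\emph{Type $AB(1,3)$.} The orthogonal mirrors $u_i=0$ have $d=3\theta$, and all other mirrors have positive exponents. Hence $d(X)>0$ unless $X$ lies in a $W$-translate of $Y=\{v=u_1+u_2+u_3=0\}$. Up to $W$, the remaining cases are
\begin{gather*}
d(Y)=\frac{1-\theta}{\theta},\qquad d(Y\cap\{u_1=u_2\})=d(Y)+\frac{3\theta+3}{2},\\
d(Y\cap\{u_1=0\})=\frac{(3\theta-1)(3\theta-2)}{2\theta},\qquad d(\{0\})=\frac{(2\theta-1)(9\theta-1)}{\theta}.
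\end{gather*}

\emph{Type $G(1,2)$.} The mirrors $u_i=0$, $u_i=u_k$ and $v=0$ have $d=4\theta-1$, $(4\theta+5)/3$ and $(3-2\theta)/\theta$, respectively. For $\{u_i-u_k=v=0\}$, we get the sum of the last two values. The remaining cases are
\begin{gather*}
d(\{u=0\})=16\theta-2,\qquad d(\{u_i=v=0\})=\frac{(4\theta-3)(\theta-1)}{\theta},\\
d(\{0\})=\frac{(4\theta-1)(4\theta-3)}{\theta}.
\end{gather*}

\emph{Type $D(2,1,\lambda)$.} The mirrors have $d=3-\sigma/\lambda_i$ and $3+\sigma/\theta$, and the coordinate axes give sums of two of these values. The remaining cases are
$$
d(\{v=u_1\pm u_2=0\})=\frac\sigma\theta,\qquad d(\{0\})=\frac{(\lambda_1+\lambda_2)(\lambda_1-\theta)(\lambda_2-\theta)}{\lambda_1\lambda_2\theta}.
$$
In each type, positivity of all these numbers amounts to \eqref{windows}.
\end{proof}

Each of the four parameter sets is open and non-empty. In type $BC(n,m)$, every $\theta>0$ not of the form $l/k$ with $1\leq k\leq n$ and $1\leq l\leq m$ occurs, with $\tau$ in an open interval containing $0$. In type $D(2,1,\lambda)$, one can take $\lambda_1=\lambda_2=1$ and $\theta=1/2$.

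\begin{lemma}
\label{Lem:factor}
The identity \eqref{factor} holds for all configurations in Section \ref{Sec:Roots} and all parameter values.
\end{lemma}

\begin{proof}
In each family, $\delta$ and $\mathbb C[V]^W$ do not depend on the parameters. For fixed $g$, both sides of \eqref{factor} are Laurent polynomials in the parameters.

Outside type $A$, it thus suffices to consider the open set \eqref{windows}. There, $w$ and $w_0=|\delta|^2w$ are both locally integrable. By the proof of Prop.~\ref{Prop:suff}, both $\ell(\delta^2g)$ and $\ell_0(g)$ are constant multiples of $\int ge^{-x^2/2}w_0\,dx$, and the case $g=1$ fixes the ratio.

In type $A$, it suffices to consider irrational $\theta<0$. The product $\delta^2w_A$ is a branch of the weight function of $R$. If $L_0$ denotes the operator of $R$, integration by parts in \eqref{Aint} shows that $g\mapsto\ell_A(\delta^2g)$ vanishes on $(E-L_0)\mathbb C[V]^W$. By Prop.~\ref{Prop:form}(3), this functional is proportional to $\ell_0$.
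\end{proof}

Combining Props.~\ref{Prop:suff}, \ref{Prop:nec} and \ref{Prop:windows} with Lemma \ref{Lem:factor}, we obtain our first main result.

\begin{theorem}
\label{Thm:class}
For the deformed root systems $BC(n,m)$, $AB(1,3)$, $G(1,2)$ and $D(2,1,\lambda)$ with real parameters, the following are equivalent:
\begin{enumerate}
\item the form $(p,q)=(L_pq)(0)$ is positive definite on the quasi-invariants with real coefficients;
\item $w$ is locally integrable on $\VR$;
\item $\theta>0$ and \eqref{windows} holds.
\end{enumerate}
When these conditions hold, the form has the integral representation \eqref{intRep}.
\end{theorem}

In type $A$, the answer is negative. We also consider the twist of the form by $(-1)^{\deg}$, which corresponds to making all coordinates imaginary.

\begin{theorem}
\label{Thm:A}
For no real $\theta\neq0$ is $(\cdot,\cdot)_A$, or its twist by $(-1)^{\deg}$, positive definite on the real elements of $\Lambda_{n,m}$. Moreover, if $\theta$ is neither a negative rational number nor of the form $l/k$ with $1\leq k\leq n$ and $1\leq l\leq m$, then no proper non-zero subspace is stable under all $p$ and $L_p$.
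\end{theorem}

\begin{proof}
Let $\theta<0$. Then $w$ is not locally integrable, so the form is not positive definite by Prop.~\ref{Prop:nec} and Lemma \ref{Lem:factor}. Neither is its twist, since $(p_1,p_1)_A=n-m/\theta>0$.

Let $\theta>0$. We add to the rectangle $(m^n)$ either the box $(1,m+1)$ or the box $(n+1,1)$. The corresponding values of $z+c(s)$ are $\theta n$ and $-m$. By \eqref{Anorm}, we obtain two super-Jack polynomials of the same degree whose quadratic norms have a non-positive product.

Under the final assumptions on $\theta$, the form is nondegenerate by \eqref{Anorm}. Any non-zero $f$ is then mapped to $1$ by a suitable $L_p$, and $1$ generates $\Lambda_{n,m}$ under multiplication.
\end{proof}

\section{Spectral decomposition}
\label{Sec:Spec}
In this section, we consider any configuration with a Euclidean real form on which $w$ is locally integrable. This covers all cases in \eqref{windows}.

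Multiplication by $w^{1/2}$ maps $\mathcal H$ unitarily onto $L^2(\VR,dx)^W$ and turns $-L$ into the Schr\"odinger operator
\begin{equation}
\label{Schr}
-\Delta+\sum_{\gamma\in\mathcal A}\frac{\kappa_\gamma(\kappa_\gamma-1)\langle\gamma,\gamma\rangle}{\gamma(x)^2}.
\end{equation}
Indeed, the cross terms $\sum_{\gamma\neq\gamma'}\kappa_\gamma\kappa_{\gamma'}\langle\gamma,\gamma'\rangle/(\gamma\gamma')$ have no poles, by \eqref{locus} and $W$-invariance, and so they vanish by homogeneity. On $\VR$, the operator \eqref{Schr} is elliptic with a real potential. In type $BC$, the substitution $v\to iv$ gives \eqref{HBC}.

The quadratic forms
$$
\mathcal E(g)=\int|\nabla g|^2w\,dx,\qquad\mathcal E_H(g)=\mathcal E(g)+\frac14\int x^2|g|^2w\,dx
$$
are closed on the subspaces of $\mathcal V$ where they are finite, because $w$ is smooth and positive on $\Vreg$. They define self-adjoint realisations of $-L$ and $H=-L+x^2/4$ in $\mathcal H$, which we proceed to diagonalise.

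\begin{lemma}
\label{Lem:dense}
For $c>0$ and $p\in Q$, the space $Qe^{-cx^2}$ is dense in $L^2(\VR,(1+|p|^2)w\,dx)^W$.
\end{lemma}

\begin{proof}
Suppose that $f$ is orthogonal to the subspace $\delta^2\mathbb C[V]^We^{-cx^2}$. Then $F=\bar f\delta^2(1+|p|^2)e^{-cx^2}w$ is $W$-invariant, so all its moments vanish. Since $Fe^{r|x|}$ is integrable for every $r$, the Fourier transform of $F$ is entire and therefore zero. Hence $f=0$ almost everywhere.
\end{proof}

\begin{theorem}
\label{Thm:harm}
The operator $H$ is essentially self-adjoint on $Qe^{-x^2/4}$, and its closure is the operator defined by $\mathcal E_H$. The space $\mathcal H$ is the orthogonal sum of the eigenspaces $e^{-x^2/4}e^{-L/2}Q^d$, with eigenvalues $d+\nu$. The map $p\mapsto M^{-1/2}e^{-x^2/4}e^{-L/2}p$ extends to a unitary map from the completion of $Q$ with respect to $(p,\bar p)$ onto $\mathcal H$.
\end{theorem}

\begin{proof}
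By Lemma \ref{Lem:Green}, the self-adjoint operator defined by $\mathcal E_H$ extends $H$ on $Qe^{-x^2/4}$. By \eqref{HE} and $(E-L)e^{-L/2}=e^{-L/2}E$, the stated spaces consist of eigenvectors. They span $Qe^{-x^2/4}$, which is dense by Lemma \ref{Lem:dense}. This proves the first two claims, and the last one follows from \eqref{intRep}.
\end{proof}

Turning to the system without harmonic term, we choose a real orthonormal basis $\{q_{d,j}\}_j$ in each $Q^d$ and introduce the reproducing kernel
\begin{equation}
\label{K}
K(x,\xi)=\sum_{d\geq0}K_d(x,\xi),\qquad K_d(x,\xi)=\sum_jq_{d,j}(x)q_{d,j}(\xi).
\end{equation}
By Prop.~\ref{Prop:bound}, $K$ is entire and $\sum_d|K_d(x,\xi)|\leq Ce^{C|x||\xi|}$. Since $L_p$ is adjoint to multiplication by $p$, we have $L_pK_d(\cdot,\xi)=p(\xi)K_{d-e}(\cdot,\xi)$ for $p\in Q^e$. Hence
\begin{equation}
\label{eigen}
L_pK(\cdot,\xi)=p(\xi)K(\cdot,\xi)\qquad(p\in Q).
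\end{equation}
On $\mathcal D=Qe^{-x^2/2}$, we define the Fourier--Bessel transform by
$$
(\mathcal Ff)(\xi)=M^{-1}\int_{\VR}K(x,-i\xi)f(x)w(x)\,dx.
$$
Once the kernel and Theorem \ref{Thm:harm} are available, we can argue as in the undeformed case \cite{Dun92,Ros98}.

\begin{theorem}
\label{Thm:Planch}
The transform $\mathcal F$ maps $\mathcal D$ onto itself and extends to a unitary operator on $\mathcal H$. On $\mathcal D$, its inverse has the kernel $M^{-1}K(x,i\xi)$ and
\begin{equation}
\label{intertw}
\mathcal FL_p=p(i\xi)\mathcal F\qquad(p\in Q).
\end{equation}
For real $p\in Q^d$, the operators $i^{-d}L_p$ are essentially self-adjoint on $\mathcal D$, and their closures commute strongly. The closure of $-L$ is the operator defined by $\mathcal E$.
\end{theorem}

\begin{proof}
Let $p\in Q$. By \eqref{intRep}, we have $M^{-1}\int f\cdot(e^{-L/2}p)\,e^{-x^2/2}w\,dx=(e^{L/2}f,p)$ for all $f\in Q$. We take $f=K_d(\cdot,\xi)$ and note that $L^kK_d(\cdot,\xi)=(\xi^2)^kK_{d-2k}(\cdot,\xi)$. Summing over $d$, which the bound on the kernel permits, we obtain
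$$
M^{-1}\int K(x,\xi)\big(e^{-L/2}p\big)(x)\,e^{-x^2/2}w\,dx=e^{\xi^2/2}p(\xi).
$$
For $q\in Q^d$, we take $p=e^{L/4}q$ and replace $\xi$ by $\mp i\xi$. It follows that $h_q=e^{-x^2/2}e^{-L/4}q$ is an eigenfunction of the transform with kernel $M^{-1}K(x,\mp i\xi)$, with eigenvalue $(\mp i)^d$.

The $h_q$ span $\mathcal D$, and
$$
h_q(x)=2^{-d/2}\big(e^{-x^2/4}e^{-L/2}q\big)\big(\sqrt2\,x\big).
$$
By Theorem \ref{Thm:harm} and homogeneity of $w$, they are orthogonal for different degrees and complete. This proves unitarity and the inversion formula.

Differentiating the inversion formula under the integral sign and using \eqref{eigen}, we get $L_pf=\mathcal F^{-1}(p(i\xi)\mathcal Ff)$ for $f\in\mathcal D$, which is \eqref{intertw}. Thus $\mathcal F$ turns $i^{-d}L_p$ into multiplication by $p$ on $\mathcal D$. By Lemma \ref{Lem:dense}, $\mathcal D$ is a core for this multiplication operator. This gives essential self-adjointness and strong commutativity. The final claim follows, since the operator defined by $\mathcal E$ extends $-L$ on $\mathcal D$ by Lemma \ref{Lem:Green}.
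\end{proof}

\section{Super-Laguerre polynomials and a Lassalle--Nekrasov correspondence}
\label{Sec:LN}
We now specialise to type $BC(n,m)$, with parameters satisfying \eqref{windows}. In the variables $t_i=u_i^2/2$ and $t_{n+j}=v_j^2/2$, we have $Q=\Lambda_{n,m}$ and $x^2=2p_1$. With $\eta=\theta+\tau-1$, the measure $M^{-1}e^{-x^2/2}w\,dx$ becomes the probability measure
$$
d\mathsf m=\mathrm{const}\cdot\prod_i|t_i|^{\eta\rho_i}e^{-\rho_it_i}\prod_{i<j}|t_i-t_j|^{2\theta\rho_i\rho_j}\,dt
$$
on $\mathbb R_{>0}^n\times\mathbb R_{<0}^m$. Its density is of Dotsenko--Fateev type \cite{DF85}. Introducing
$$
D_k=\sum_i\rho_i^{-1}w_A^{-1}\partial_i\,t_i^kw_A\,\partial_i,\qquad E_k=\sum_it_i^k\partial_i,
$$
we find that $L=2B$ with $B=D_1+\eta E_0$. The super-Laguerre polynomials (cf.~\cite{DH12}) are
$$
SL_\lambda=e^{-B}SP_\lambda\qquad(\lambda\in H_{n,m}).
$$

\begin{theorem}
\label{Thm:Lag}
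The super-Laguerre polynomials form an orthogonal basis in $L^2(\mathsf m)^{S_n\times S_m}$, with
\begin{equation}
\label{Bnorm}
\int SL_\lambda\,SL_\mu\,d\mathsf m=(SP_\lambda,SP_\mu)=\delta_{\lambda\mu}\frac{(z)_\lambda(z+\tau)_\lambda}{b_\lambda}.
\end{equation}
\end{theorem}

\begin{proof}
Completeness and the first equality follow from Theorem \ref{Thm:harm} and \eqref{intRep}. To prove the second equality, we let $\Pi$ be the operator with $\Pi SP_\lambda=(z+\tau)_\lambda SP_\lambda$. In view of \eqref{Anorm}, we must show that $(f,g)=(f,\Pi g)_A$. We do so by comparing the adjoints of $p_1$ and $D_2$ with respect to the two forms.

With $\zeta=z+1-\theta$, direct computations give
\begin{gather*}
D_2=\mathcal L^{(2)}+\zeta E_1,\qquad[E_0,D_2]=2D_1,\qquad[D_2,p_1]=2E_2+2\zeta p_1,\\
[B,p_1]=2E_1+z(z+\tau)/\theta,\qquad[B,p_2]=4E_2+(4\zeta+2\eta)p_1,\\
[B,E_2]=3D_2+2(\eta-\zeta)E_1.
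\end{gather*}
In particular, $D_2$ has the eigenvalue $2\sum_{s\in\lambda}(c(s)+\zeta)$ on $SP_\lambda$.

Consider first the form $(f,g)$. The adjoint of $p_1$ is $L_{p_1}=B$. Since $p_2$ has degree four on $V$, the operator $T_2(p_2)=\frac12\ad_B^2\,p_2$ is symmetric by Prop.~\ref{Prop:form}(2). By the relations above, it differs from $6D_2$ by a linear combination of $E_1$ and $1$. Hence $D_2$ is symmetric.

For the form $(f,\Pi g)_A$, symmetry of $D_2$ is clear. The form $(\cdot,\cdot)_A$ is nondegenerate under \eqref{windows}, and $E_0$ is its adjoint of $p_1$. By the Pieri rule, $E_0SP_\lambda$ is therefore a linear combination of those $SP_\mu$ for which $\mu$ is obtained from $\lambda$ by removing one box $s$. Passing from $E_0$ to $B=\frac12[E_0,D_2]+\eta E_0$ multiplies each term by $c(s)+\zeta+\eta=c(s)+z+\tau$. This means that $\Pi B=E_0\Pi$, so that the adjoint of $p_1$ is again $B$.

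The algebra generated by $p_1$ and $D_2$ contains $E_2$. As $[E_2,p_r]=rp_{r+1}$, it contains multiplication by every element of $\Lambda_{n,m}$. The two forms thus assign the same adjoint $f^*$ to each such $f$, and both take the value $(f^*g)(0)$ on the pair $f,g$.
\end{proof}

As a first consequence, we obtain a deformation of the Laguerre case of Kadell's integral \cite{Kad97}.

\begin{corollary}
For $\lambda\in H_{n,m}$, we have
$$
\int SP_\lambda\,d\mathsf m=\frac{(z)_\lambda(z+\tau)_\lambda}{\prod_{s\in\lambda}(a(s)+\theta l(s)+\theta)}.
$$
\end{corollary}

\begin{proof}
With $d=|\lambda|$, the integral equals $\ell(SP_\lambda)=(p_1^d,SP_\lambda)/d!$. The coefficient of $SP_\lambda$ in $p_1^d$ is $d!/\prod_{s\in\lambda}(a(s)+\theta l(s)+1)$, and the result follows from \eqref{Bnorm}.
\end{proof}

\begin{remark}
These are the moments of the lifted $z$-measure with parameters $(z,z+\tau)$; cf.~\cite[Thm.~1.8]{BO05}. Thus $\mathsf m$ extends to fat hooks the description of degenerate $z$-measures by Laguerre ensembles in \cite[Rem.~1.10]{BO05}.
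\end{remark}

The second consequence is a Hilbert space version of the Lassalle--Nekrasov correspondence of \cite{FHV21,Hal22}. We let $\mathcal P$ be the completion of $\Lambda_{n,m}$ with respect to the inner product \eqref{Bnorm}, and we set
$$
\mathscr L^{(r)}=\sum_{k=0}^r\frac{(-1)^k}{k!}\ad_B^k\,\mathcal L^{(r)}.
$$
By \eqref{HE}, the differential operator $\mathscr L^{(1)}=E_1-B$ is gauge equivalent to $(H-\nu)/2$. Integrability of this operator was established in \cite{DH12}.

\begin{theorem}
\label{Thm:LN}
The trigonometric integrals $\mathcal L^{(r)}$ of type $A$ in $\mathcal P$, and the rational harmonic integrals $\mathscr L^{(r)}$ of type $BC$ in $L^2(\mathsf m)^{S_n\times S_m}$, are essentially self-adjoint on $\Lambda_{n,m}$. Within each family, the closures commute strongly. The map $e^{-B}$ extends to a unitary map between the two Hilbert spaces, and
$$
e^{-B}\mathcal L^{(r)}=\mathscr L^{(r)}e^{-B}\qquad(r\geq1).
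$$
\end{theorem}

\begin{proof}
The $\mathcal L^{(r)}$ are diagonal, with real eigenvalues, in the orthogonal basis $\{SP_\lambda\}$. This proves the statements about them. The adjoint of $\ad_B^k\mathcal L^{(r)}$ is $(-1)^k\ad_{p_1}^k\mathcal L^{(r)}$, which vanishes for $k>r$, since $\mathcal L^{(r)}$ has order $r$. Hence $e^{-B}\mathcal L^{(r)}e^{B}=\mathscr L^{(r)}$ on $\Lambda_{n,m}$. The remaining claims now follow from Theorem \ref{Thm:Lag}.
\end{proof}

In contrast to \cite{AHL19}, no quotient is taken here: every super-Jack polynomial has a positive norm.

\section{Outlook}
\label{Sec:Out}
Our classification concerns rational systems and the canonical form on quasi-invariants. The trigonometric and elliptic operators of the four unitary types have analogous real forms. It is natural to expect that \eqref{windows} also governs their self-adjointness, but we have not proved this. The proof of Lemma \ref{Lem:Green} is local, whereas the completeness arguments in Section \ref{Sec:Spec} rely on homogeneity.

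For the three exceptional families, Theorem \ref{Thm:harm} gives the full spectrum of the harmonic system. However, we have constructed strongly commuting higher integrals only in the absence of the harmonic term. We do not know whether Theorem \ref{Thm:LN} has a counterpart in these cases.

\begin{appendix}

\section{On convergence of the reproducing kernel}
\label{App:Conv}
We keep the assumptions of Section \ref{Sec:Spec} and write $|\cdot|$ for the Hermitian norm on $V$ that extends the Euclidean norm on $\VR$.

\begin{proposition}
\label{Prop:bound}
There is a constant $C$ such that
$$
|K_d(x,\xi)|\leq C^{d+1}\frac{|x|^d|\xi|^d}{d!}\qquad(x,\xi\in V,\ d\geq0).
$$
\end{proposition}

\begin{proof}
The sum $\sum_j|q_{d,j}(x)|^2$ is the maximum of $|p(x)|^2$ over $p\in Q^d$ with $(p,\bar p)=1$. By the Cauchy--Schwarz inequality, it suffices to prove that $|p(y)|^2\leq C^d/d!$ for such $p$, with $|y|\leq1$ and $d\geq1$.

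Let $h=e^{-L/2}p$, and fix a closed cube $I\subset\Vreg$. By homogeneity of $w$, we have $e^{-x^2/2}w\geq C_1^{-d}$ on $\sqrt d\,I$. Hence \eqref{intRep} gives
$$
\int_I\big|h(\sqrt d\,y)\big|^2dy\leq C_2^d .
$$
We expand $h(\sqrt d\,y)$ in products of Legendre polynomials on $I$. There are at most $(d+1)^N$ terms, and each normalised product is bounded by $C_3^d$ on the complex unit ball. Thus $|h(\sqrt d\,y)|\leq C_4^d$ for $|y|\leq1$. The homogeneous component of top degree of $h$ is $p$, so Cauchy's estimate yields $d^{d/2}|p(y)|\leq C_4^d$. Since $d^d\geq d!$, the assertion follows.
\end{proof}

\end{appendix}

\end{document}
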